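# Superconvergence of the two-point flux finite volume scheme on Voronoi and Delaunay meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-point flux approximation of an elliptic equation has fluxes that are only first order accurate, but its cell values have long been conjectured to be second order accurate. We prove this in the discrete 2-norm for Voronoi and Delaunay meshes of a convex polytope in any dimension, with variable coefficients and without any shape regularity assumption. On a general orthogonal mesh, the error is bounded by $h^2$ plus the oscillation of a piecewise quadratic function determined by the mesh. A lower bound shows that the second term cannot be removed.

**Key words.** Superconvergence, supraconvergence, finite volume method, two-point flux approximation, Voronoi mesh, Delaunay mesh, quadrature error cancellation.

**AMS subject classifications.** 65N08, 65N15, 65N12

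## 1. Introduction

### 1.1. Motivation

This paper is about the accuracy of the two-point flux approximation (TPFA) on unstructured meshes. As a model, take $-\nabla\cdot(a\nabla u)=f$ in a convex polytope $\Omega\subset\mathbb R^d$, with $u=0$ on $\partial\Omega$. Divide $\Omega$ into convex cells $K$. Attach a point $x_K$ to each cell, so that $x_L-x_K$ is orthogonal to the face $\sigma$ shared by neighbors $K$ and $L$. The scheme is

$$\sum_{\sigma\subset\partial K}|\sigma|\,a_\sigma\frac{u_K-u_L}{|x_K-x_L|}=\int_Kf\,dx. \tag{1.1}$$

The two standard examples are Voronoi cells with their generating points, and Delaunay simplices with their circumcenters. The scheme is a basic tool in porous media flow and semiconductor simulation. On Voronoi cells it is also the scalar Laplacian of discrete exterior calculus.

The fluxes in (1.1) are consistent only to first order, and the truncation error in general does not tend to zero. The classical theory gives an $O(h)$ error [12, 7, 8]. Computations nevertheless show

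$$\Big(\sum_K|K|\,|u_K-u(x_K)|^2\Big)^{1/2}=O(h^2). \tag{1.2}$$

The validity of (1.2) on unstructured meshes is a long-standing conjecture, see [5]. Our purpose is to prove it for both standard families, and to identify the mesh quantity that governs it for all other orthogonal meshes.

### 1.2. Related work and the limits of cellwise estimates

Second order accuracy on rectangular grids is classical [22]. In the plane, the Voronoi scheme for the Laplacian has the same matrix as the linear finite element method, which is the basis of the theory of box schemes [3].

The two closest results are also two-dimensional.

- Omnes [16] considered the Laplacian on a convex polygon with $f\in H^1$. He proved second order convergence of a function reconstructed from the Delaunay and Voronoi solutions together.
- Droniou and Nataraj [5] proved second order convergence on triangulations generated from a fixed one by subdivision, reflection or translation. Their proof uses local compensation between circumcenters and centroids, and they describe the result as a partial answer to the conjecture.

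Other second order results that we know assume symmetric or centroidal meshes [15, 6, 11]. For discrete exterior calculus in general dimension, first order is proved in [19]. We know of no proof of (1.2) for general Voronoi or Delaunay meshes in three dimensions, even for the Laplacian. There the identification with linear finite elements is lost.

The difficulty can be seen in one integral. Let $y=x-x_K$ on $K$, and let $z$ solve the dual problem. As shown in Section 4, the leading part of the error is

$$\sum_K\int_K a\,y\cdot\nabla^2u\,\nabla z\,dx. \tag{1.3}$$

Unless $x_K$ is the centroid, $y$ has a nonzero mean on $K$. An estimate on each cell then gives only $O(h)$.

Li and Zhang [14] met a similar loss for the $Q^k$ finite element method with Gauss–Lobatto quadrature. They treat the difference scheme as a variational problem with quadrature. They integrate by parts *before* estimating, so that contributions from neighboring cells cancel, and conclude by duality. Their argument uses M-type polynomials, which are antiderivatives of Legendre polynomials and fit together continuously on a tensor product mesh. We carry this strategy over to meshes with no tensor product structure and no symmetry.

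### 1.3. Contributions and organization of the paper

Orthogonality of the mesh means that $y$ is the gradient of a continuous piecewise quadratic function $\varphi$. This function replaces the M-type polynomial $M_2(s)=\frac12(s^2-1)$. Integration by parts then bounds (1.3) by the oscillation $\omega$ of $\varphi$. For convection–diffusion–reaction equations we prove that the error is

$$O(h^2+\omega),$$

with a constant independent of the shapes of the cells. Since $\omega\le h^2/4$ for Voronoi and Delaunay meshes, (1.2) follows. Conversely, second order accuracy for cubic polynomial solutions forces $\varphi$ to be within $O(h^2)$ of a constant in $L^2$.

The function $\varphi$ is known in geometry. It expresses the correspondence between orthogonal duals and power diagrams [1]. For simplices it is the interpolation error used to define optimal Delaunay triangulations [4], and the resulting cancellation of circumcenter offsets is the circumcenter of mass identity [21]. The new steps are its use in the error analysis of (1.1), the face moment estimate in Theorem 3.3, and the removal of mesh regularity assumptions.

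Section 2 gives the notation and the scheme. Section 3 contains the quadrature estimates, and Section 4 applies them to the discrete bilinear form. The main theorem is proved for Dirichlet conditions in Section 5 and for Neumann conditions in Section 6. Section 7 gives the lower bound, and Section 8 concludes.

## 2. Notation and assumptions

### 2.1. Meshes and discrete functions

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded open convex polytope. A mesh is a finite family of closed convex polytopes $K$ with disjoint nonempty interiors and union $\bar\Omega$. An interior face is a set $\sigma=K\cap L$ of positive $(d-1)$-dimensional measure. A boundary face is such an intersection of a cell with a facet of $\Omega$.

Each face has a fixed unit normal $n$. It points from $K$ to $L$ on interior faces and outward on boundary faces. The mesh is *admissible* if there are points $x_K\in\bar\Omega$ such that:

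- On an interior face, $x_L-x_K=d_\sigma n$ with $d_\sigma>0$.
- On a boundary face $\sigma\subset K$, the orthogonal projection $x_\sigma$ of $x_K$ onto the hyperplane of $\sigma$ lies in $\bar\Omega$. Thus $x_\sigma\in\partial\Omega$ and $x_\sigma-x_K=d_\sigma n$ with $d_\sigma\ge0$. On such a face, the index $L$ stands for $\sigma$.

This includes the admissible meshes of [7]. We do not require $x_K\in K$. The case $d_\sigma=0$ covers vertex-centered schemes with nodes on $\partial\Omega$.

We use the following notation.

- $h=\max_K\max_{x\in K}|x-x_K|$, and $y=x-x_K$ on $K$.
- On a face, $m_\sigma=\frac12(x_K+x_L)$ and $\bar y=x-m_\sigma$. Hence
$$x-x_K=\bar y+\tfrac12d_\sigma n,\qquad x-x_L=\bar y-\tfrac12d_\sigma n. \tag{2.1}$$
Both vectors, and $\bar y$, have length at most $h$.
- $(\cdot,\cdot)$ is the $L^2(\Omega)$ inner product. The norms of $H^k(\Omega)$ and $W^{1,1}(\Omega)$ are $\|\cdot\|_k$ and $\|\cdot\|_{1,1}$.
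- For functions on the faces,
$$\langle v,w\rangle_h=\sum_\sigma d_\sigma\int_\sigma vw\,ds,\qquad \|v\|_h^2=\langle v,v\rangle_h.$$
- $X_h$ consists of families $v$ of values $v_K$ on cells and $v_\sigma$ on boundary faces, with $v_\sigma=v_K$ if $d_\sigma=0$. In integrals over $\Omega$, $v$ is the piecewise constant function with values $v_K$.
- $X_h^0=\{v\in X_h: v_\sigma=0\text{ on all boundary faces}\}$.
- For $v\in X_h$, we set $\bar v=\frac12(v_K+v_L)$ and $Dv=(v_L-v_K)/d_\sigma$ on each face, with $Dv=0$ if $d_\sigma=0$. Finally, $\|v\|_{1,h}^2=\|v\|_0^2+\|Dv\|_h^2$.

### 2.2. The equation, elliptic regularity and the scheme

We consider

$$\mathcal Lu:=-\nabla\cdot(a\nabla u-\mathbf bu)+cu=f\ \text{ in }\Omega,\qquad u=G\ \text{ on }\partial\Omega. \tag{2.2}$$

Here $a,\mathbf b,c\in W^{2,\infty}(\Omega)$, the coefficient $a\ge a_0>0$ is scalar, and $G\in C^3(\bar\Omega)$. We assume that $\mathcal Lv=0$ has no nonzero solution in $H_0^1(\Omega)$.

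By regularity on convex domains [10, Theorem 3.2.1.2] and the Fredholm alternative, both $\mathcal L$ and

$$\mathcal L^*z=-\nabla\cdot(a\nabla z)-\mathbf b\cdot\nabla z+cz$$

are isomorphisms from $H^2\cap H_0^1$ onto $L^2$. Put

$$M_0=\|f\|_0+\|G\|_{C^2},\qquad M=\|f\|_1+\|G\|_{C^3}.$$

Solving (2.2) for $\Delta u$ gives the second of the bounds

$$\|u\|_2\le CM_0,\qquad \|\Delta u\|_1\le CM. \tag{2.3}$$

The scheme uses constants $a_\sigma,\mathbf b_\sigma$ on faces and $c_K$ on cells. We assume that $a_\sigma$ is within $C_0h^2$ of the mean of $a$ over $\sigma$ for all faces, or within $C_0h^2$ of $a(m_\sigma)$ for all faces. The same alternative is assumed for $\mathbf b_\sigma$. For $c_K$, the two choices are the mean over $K$ and $c(x_K)$.

The scheme is to find $u_h\in X_h$, with boundary values $G(x_\sigma)$, such that

$$A_h(u_h,w):=\langle a_\sigma Du_h-\mathbf b_\sigma\cdot n\,\bar u_h,Dw\rangle_h+(c_Ku_h,w)=(f,w),\qquad\forall w\in X_h^0. \tag{2.4}$$

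Taking $w$ supported on one cell gives the usual flux balance. For $\mathbf b=0$ and $c=0$ it is (1.1).

**Remark 2.1.** The assumptions allow the arithmetic, geometric or harmonic mean of $a(x_K)$ and $a(x_L)$. They also cover the Scharfetter–Gummel flux [18]. That flux multiplies $a_\sigma$ by $\beta\coth\beta=1+O(h^2)$, where $\beta=d_\sigma\mathbf b_\sigma\cdot n/(2a_\sigma)$.

Since $Dv$ and $\bar v$ are constant on each face, a mean value can be replaced by the coefficient itself without changing $A_h$. We may therefore write (2.4) with coefficients satisfying, pointwise,

$$\begin{aligned}a_h&=a-\theta_1\,\bar y\cdot\nabla a+O(h^2),\\ \mathbf b_h&=\mathbf b-\theta_2\,(\bar y\cdot\nabla)\mathbf b+O(h^2),\\ c_h&=c-\theta_3\,y\cdot\nabla c+O(h^2).\end{aligned}\tag{2.5}$$

Here $\theta_i=0$ for mean values and $\theta_i=1$ for point values.

Throughout, $h\le h_0$. The number $h_0\le1$ and all constants, including those in $O(\cdot)$, depend only on $\Omega,a,\mathbf b,c$ and $C_0$.

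## 3. Quadrature error estimates

### 3.1. Basic identities

The sum $\langle p\cdot n,q\cdot n\rangle_h$ is a quadrature rule for $(p,q)$, and its error can be written exactly. Define

$$R(p,q)=(\nabla\cdot p)(y\cdot q)+y\cdot(p\cdot\nabla)q.$$

**Lemma 3.1.** Let $p,q\in H^1(\Omega)^d$. Then

$$\langle Dv,p\cdot n\rangle_h=-(v,\nabla\cdot p)+\sum_{\sigma\subset\partial\Omega}v_\sigma\int_\sigma p\cdot n,\qquad v\in X_h, \tag{3.1}$$

$$\langle p\cdot n,q\cdot n\rangle_h=(p,q)+\int_\Omega R(p,q)-\sum_{\sigma\subset\partial\Omega}\int_\sigma(p\cdot n)\,(x-x_\sigma)\cdot q, \tag{3.2}$$

$$\langle p\cdot n,\ \bar v\,q\cdot n-Dv\ \bar y\cdot q\rangle_h=\int_\Omega v\,\big(p\cdot q+R(p,q)\big),\qquad v\in X_h^0. \tag{3.3}$$

Moreover, for $w\in H^1(\Omega)$ and $v\in X_h^0$,

$$\|w\|_h\le C(\|w\|_0+h\|\nabla w\|_0),\qquad \|\bar v\|_h\le C(\|v\|_0+h\|Dv\|_h). \tag{3.4}$$

*Proof.* Apply the divergence theorem on each cell and sum. The fields $v_Kp$, $(y\cdot q)p$ and $v_K(y\cdot q)p$ give (3.1), (3.2) and (3.3), respectively. Here we use $\nabla\cdot((y\cdot q)p)=p\cdot q+R(p,q)$ and, by (2.1),

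$$(x-x_K)-(x-x_L)=d_\sigma n,\qquad v_K(x-x_K)-v_L(x-x_L)=d_\sigma(\bar v\,n-Dv\,\bar y).$$

The field $w^2y$ gives

$$\|w\|_h^2=d\|w\|_0^2+2(w,y\cdot\nabla w),$$

which proves the first inequality. The field $v_K^2y$ gives

$$d\|v\|_0^2=\sum_\sigma d_\sigma\int_\sigma\Big(\frac{v_K^2+v_L^2}{2}-2\bar v\,Dv\ \bar y\cdot n\Big)\ge\|\bar v\|_h^2-2h\|\bar v\|_h\|Dv\|_h,$$

which proves the second. ∎

The trace inequalities (3.4) do not involve the shapes of the cells. This is why no mesh regularity will be needed.

### 3.2. Refined estimates by cancellation between cells

**Lemma 3.2.** There is a Lipschitz function $\varphi$ on $\bar\Omega$ with $\nabla\varphi=y$. Normalize it by $\max\varphi=-\min\varphi$, and set

$$\omega=\|\varphi\|_{L^\infty(\Omega)}.$$

Then $\omega\le h\operatorname{diam}\Omega$ for every admissible mesh. Moreover, $\omega\le h^2/4$ in each of the following cases.

- **Voronoi meshes:** $K$ is the Voronoi cell of $x_K$ in $\bar\Omega$.
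- **Delaunay meshes:** the mesh is face-to-face, and the vertices of each $K$ lie on a sphere centered at $x_K$.

*Proof.* For $\psi\in C_c^\infty(\Omega)$, integration by parts on each cell gives

$$\int_\Omega(y_i\partial_j\psi-y_j\partial_i\psi)=\sum_\sigma d_\sigma\int_\sigma\psi\,(n_in_j-n_jn_i)=0.$$

Thus $y$ is curl free on the convex set $\Omega$, and so it is a gradient. The first bound follows from $|y|\le h$.

For a Voronoi mesh, $\varphi$ equals $\frac12\min_K|x-x_K|^2$ up to a constant. This function takes values in $[0,h^2/2]$.

For a Delaunay mesh with circumradii $\varrho_K\le h$, consider the function equal to $\frac12(|x-x_K|^2-\varrho_K^2)$ on $K$. The formulas for two neighbors differ by an affine function vanishing at the vertices of their common face. The function is therefore continuous, and equals $\varphi$ up to a constant. Its values lie in $[-h^2/2,0]$. ∎

For a power diagram with weights $w_K$, one has $\varphi=\frac12\min_K(|x-x_K|^2-w_K)$ up to a constant. Hence $\omega=O(h^2)$ also when the weights are $O(h^2)$.

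We next estimate the first moments on the cells and on the faces. For $w\in W^{1,1}(\Omega)$ let

$$T_{ijl}(w)=\sum_\sigma d_\sigma\int_\sigma n_in_j\bar y_l\,w.$$

A direct estimate of either moment gives only $O(h)$.

**Theorem 3.3.** For $w\in W^{1,1}(\Omega)$ and all indices $i,j,l$,

$$\Big|\int_\Omega y_l\,w\Big|\le C\omega\|w\|_{1,1},\qquad |T_{ijl}(w)|\le C(h^2+\omega)\|w\|_{1,1}. \tag{3.5}$$

*Proof.* Since $\varphi$ is continuous across the faces,

$$\int_\Omega y_lw=-\int_\Omega\varphi\,\partial_lw+\int_{\partial\Omega}\varphi\,w\,n_l.$$

The trace inequality in $W^{1,1}(\Omega)$ gives the first estimate.

For the second, integrate $\partial_i(w\,y_jy_l)$ over each cell. By (2.1),

$$(x-x_K)_j(x-x_K)_l-(x-x_L)_j(x-x_L)_l=d_\sigma(n_j\bar y_l+n_l\bar y_j).$$

Summing over the cells, we obtain

$$\begin{aligned}S_{ijl}:=T_{ijl}(w)+T_{ilj}(w)={}&\int_\Omega w\,(\delta_{ij}y_l+\delta_{il}y_j)+\int_\Omega y_jy_l\,\partial_iw\\&-\sum_{\sigma\subset\partial\Omega}\int_\sigma w\,n_i\,(x-x_\sigma)_j(x-x_\sigma)_l.\end{aligned}$$

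The first integral is $O(\omega)\|w\|_{1,1}$, and the other two terms are $O(h^2)\|w\|_{1,1}$.

It remains to recover $T$ from $S$. Since $T_{ijl}=T_{jil}$, the permutation used to compute Christoffel symbols gives

$$2T_{ijl}(w)=S_{ijl}+S_{jil}-S_{lij}.\qquad∎$$

Applying (3.5) to (1.3) would require $u\in H^3(\Omega)$, which generally fails on a polytope even for smooth data. We avoid this with an identity of Miranda–Talenti type. It is classical for polygons and polyhedra (see [10] for the underlying formula). We include a proof valid in every dimension.

**Lemma 3.4.** Let $V,W\in H^1(\Omega)^d$ be both normal to every facet of $\Omega$, or both tangent to every facet. Then

$$\int_\Omega\sum_{i,j}\partial_iV_j\,\partial_jW_i=\int_\Omega(\nabla\cdot V)(\nabla\cdot W).$$

*Proof.* Both sides are continuous in $W\in H^1$, and multiplication by scalar functions preserves the boundary condition. The fields $W\min(1,t/|W|)$ converge to $W$ in $H^1$ as $t\to\infty$, so we may assume that $W$ is bounded.

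Let $\Sigma$ be the union of the $(d-2)$-dimensional faces of $\Omega$. Logarithmic cutoffs give Lipschitz functions $0\le\chi_k\le1$ that vanish near $\Sigma$ and tend to $1$ in $H^1(\Omega)$. Since $W$ is bounded, $\chi_kW\to W$ in $H^1$. We may thus assume that $W$ vanishes near $\Sigma$.

By a partition of unity, and a cutoff of $V$ outside the support of $W$, we may assume that both fields are supported in a ball $B$, with $B\cap\Omega$ equal to $B$ or to a half ball. In the second case, rotate the facet into $\{x_d=0\}$. Extend the components that vanish on the facet as odd functions of $x_d$, and the others as even functions. The extensions belong to $H^1(\mathbb R^d)^d$, and both integrands are even in $x_d$.

In either case it suffices to prove the identity on $\mathbb R^d$. There it follows from two integrations by parts and density. ∎

**Theorem 3.5.** Let $v,z\in H^2\cap H_0^1$ and $\Delta v\in H^1(\Omega)$. Then

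$$\Big|\int_\Omega a\,y\cdot\nabla^2v\,\nabla z\Big|\le C\omega\,(\|v\|_2+\|\Delta v\|_1)\,\|z\|_2.$$

*Proof.* The fields $V=\nabla v$ and $W=\varphi\,a\nabla z$ belong to $H^1$ and are normal to the facets. Lemma 3.4 and $\nabla\varphi=y$ give

$$\int_\Omega a\,y\cdot\nabla^2v\,\nabla z+\int_\Omega\varphi\,\nabla^2v:\nabla(a\nabla z)=(\Delta v,\nabla\cdot W).$$

Integrating by parts once more,

$$(\Delta v,\nabla\cdot W)=-\int_\Omega\varphi\,a\,\nabla\Delta v\cdot\nabla z+\int_{\partial\Omega}\varphi\,a\,\Delta v\,\partial_nz.$$

Every term other than the one to be estimated contains the factor $\varphi$. The Cauchy–Schwarz and trace inequalities finish the proof. ∎

## 4. Superconvergence of the bilinear form

### 4.1. An interpolation operator

Let $\mathcal S$ be an auxiliary quasi-uniform simplicial mesh of $\Omega$ of size comparable to $h$, obtained by uniform refinement of a fixed triangulation. It is unrelated to the finite volume mesh.

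Let $\Pi$ be the Scott–Zhang operator [20] onto continuous piecewise linear functions on $\mathcal S$. It reproduces affine functions and preserves zero boundary values. It is also locally stable in the norm $\|\cdot\|_0+h\|\nabla\cdot\|_0$.

For $v\in H^2(\Omega)$, define $Iv\in X_h$ by the values of $\Pi v$ at the points $x_K$ and $x_\sigma$. Then $I$ maps $H^2\cap H_0^1$ into $X_h^0$. On the faces, write

$$r_v=DIv-\partial_nv.$$

**Lemma 4.1.** For $v\in H^2(\Omega)$,

$$\|Iv-v+y\cdot\nabla v\|_0+\|\overline{Iv}-v+\bar y\cdot\nabla v\|_h+h\|r_v\|_h\le Ch^2\|v\|_2. \tag{4.1}$$

If $d\le3$, then also

$$\Big(\sum_K|K|\,|(Iv)_K-v(x_K)|^2\Big)^{1/2}\le Ch^2\|v\|_2. \tag{4.2}$$

*Proof.* For a closed simplex $S\in\mathcal S$, let $N_S$ be the convex set of points of $\bar\Omega$ within distance $h$ of $S$. Let $B_S$ be the intersection of $\Omega$ with a ball of radius $Ch$ centered in $S$, large enough to contain the patches of all simplices meeting $N_S$. The sets $B_S$ have bounded overlap. Each is convex and contains a ball of radius comparable to $h$.

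By the Bramble–Hilbert lemma there is an affine function $q$ such that $w=v-q$ satisfies

$$\|w\|_{L^2(B_S)}+h\|\nabla w\|_{L^2(B_S)}\le Ch^2\eta_S,\qquad \eta_S=\|\nabla^2v\|_{L^2(B_S)}.$$

Local stability and an inverse estimate on $\mathcal S$ give

$$\|\Pi w\|_{L^\infty(N_S)}+h\|\nabla\Pi w\|_{L^\infty(N_S)}\le Ch^{2-d/2}\eta_S.$$

The three expressions in (4.1) vanish for affine functions, except on faces with $d_\sigma=0$, which carry no weight. So on $S$ we may replace $v$ by $w$.

For $x\in S\cap K$ we have $x_K\in N_S$. For $x\in S\cap\sigma$, the whole segment $[x_K,x_L]$ lies in $N_S$. Therefore, on $S$,

$$|Iw|+|\overline{Iw}|+h|DIw|\le Ch^{2-d/2}\eta_S.$$

Take a Lipschitz cutoff $\chi$ equal to $1$ on $S$, supported in $N_S$, with $|\nabla\chi|\le1/h$. Applying (3.4) to $\chi$, $\chi w$ and $\chi\nabla w$ yields

$$\sum_\sigma d_\sigma|\sigma\cap S|\le Ch^d,\qquad \sum_\sigma d_\sigma\int_{\sigma\cap S}\big(w^2+h^2|\nabla w|^2\big)\le Ch^4\eta_S^2.$$

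Thus $S$ contributes at most $Ch^4\eta_S^2$ to the square of each term in (4.1). Summing over $S$ proves (4.1).

For $d\le3$, the scaled Sobolev inequality gives $\|w\|_{L^\infty(B_S)}\le Ch^{2-d/2}\eta_S$. Then (4.2) follows in the same way. ∎

In particular, by (3.4),

$$\|Iv-v\|_0\le Ch\|v\|_2,\qquad \|Iv\|_{1,h}\le C\|v\|_2.$$

For the solution $u$ of (2.2), we modify the definition slightly. We let $Iu$ be $I(u-G)$ plus the values of $G$ at the points $x_K$ and $x_\sigma$. Then $u_h-Iu\in X_h^0$. By Taylor's formula for $G$ and $\|1\|_h^2=d|\Omega|$, the estimates (4.1) and (4.2) hold for $u$ with $M_0$ in place of $\|v\|_2$.

### 4.2. Estimates of the residual

Define

$$E(w)=(f,w)-A_h(Iu,w),\qquad w\in X_h^0,$$

and

$$P_{il}=\theta_1\,\partial_la\,\partial_iu-\theta_2\,u\,\partial_lb_i-b_i\,\partial_lu,\qquad Q=\theta_3\,u\nabla c+c\nabla u.$$

By (2.3), $\|P\|_1+\|Q\|_1\le CM_0$.

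**Theorem 4.2.** For $w\in X_h^0$,

$$|E(w)|\le ChM_0\|w\|_{1,h}. \tag{4.3}$$

For $z\in H^2\cap H_0^1$,

$$E(Iz)=\int_\Omega a\,y\cdot\nabla^2u\,\nabla z+\sum_{i,j,l}T_{ijl}(P_{il}\partial_jz)+\int_\Omega z\,y\cdot Q+O(h^2)M_0\|z\|_2. \tag{4.4}$$

If $f\in H^1(\Omega)$, then

$$|E(Iz)|\le C(h^2+\omega)M\|z\|_2. \tag{4.5}$$

*Proof.* By (3.1) with $p=a\nabla u-\mathbf bu$, we have $E(w)=\langle\rho,Dw\rangle_h+(\rho_0,w)$, where

$$\rho=a\,\partial_nu-a_hDIu-(\mathbf bu-\mathbf b_h\overline{Iu})\cdot n,\qquad \rho_0=cu-c_hIu.$$

Inserting (2.5) and (4.1), and using (3.4) for $u$ and $\nabla u$, we get

$$\rho=-a\,r_u+\sum_{i,l}n_i\bar y_lP_{il}+\tilde\rho,\qquad \rho_0=y\cdot Q+\tilde\rho_0,$$

with $\|\tilde\rho\|_h+\|\tilde\rho_0\|_0\le Ch^2M_0$. Hence $\|\rho\|_h+\|\rho_0\|_0\le ChM_0$, which proves (4.3).

Now take $w=Iz$. Replacing $DIz$ by $\partial_nz$ and $Iz$ by $z$ changes $E(Iz)$ by $O(h^2)M_0\|z\|_2$. So (4.4) will follow from

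$$\langle r_u,p\cdot n\rangle_h=-\int_\Omega y\cdot\nabla^2u\,p+O(h^2)M_0\|p\|_1,\qquad p=a\nabla z. \tag{4.6}$$

To prove (4.6), use (3.1) for $\langle DIu,p\cdot n\rangle_h$, and (3.2) with $q=\nabla u$ for $\langle\partial_nu,p\cdot n\rangle_h$. We also have

$$(p,\nabla u)=-(u,\nabla\cdot p)+\int_{\partial\Omega}G\,p\cdot n.$$

On a boundary face, $x-x_\sigma$ is tangent, so $(x-x_\sigma)\cdot\nabla u=(x-x_\sigma)\cdot\nabla G$. Subtracting the two expressions gives the exact identity

$$\begin{aligned}\langle r_u,p\cdot n\rangle_h={}&-\int_\Omega y\cdot\nabla^2u\,p-\big(Iu-u+y\cdot\nabla u,\ \nabla\cdot p\big)\\&+\sum_{\sigma\subset\partial\Omega}\int_\sigma\big(G(x_\sigma)-G(x)+(x-x_\sigma)\cdot\nabla G(x)\big)\,p\cdot n.\end{aligned}$$

The second term is $O(h^2)M_0\|p\|_1$ by (4.1). So is the third, by Taylor's formula and the trace inequality. This proves (4.6), and hence (4.4).

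Finally, split $u=(u-G)+G$ in the first integral of (4.4). The part with $u-G$ is bounded by Theorem 3.5 and (2.3). The part with $G$, and the other two terms of (4.4), are bounded by Theorem 3.3, because a product of two $H^1$ functions belongs to $W^{1,1}$. This gives (4.5). ∎

## 5. Dirichlet boundary conditions

### 5.1. The dual problem and stability

**Lemma 5.1.** For $v\in X_h^0$ and $z\in H^2\cap H_0^1$,

$$|(v,\mathcal L^*z)-A_h(v,Iz)|\le Ch\|v\|_{1,h}\|z\|_2. \tag{5.1}$$

*Proof.* We use (3.1) with $p=a\nabla z$, and (3.3) with $p=\mathbf b$ and $q=\nabla z$. Together with (3.4), they give

$$(v,\mathcal L^*z)=\langle aDv-\mathbf b\cdot n\,\bar v,\ \partial_nz\rangle_h+(cv,z)+O(h)\|v\|_{1,h}\|z\|_2.$$

Replace $\partial_nz$, $z$ and the coefficients by $DIz$, $Iz$ and the discrete coefficients. By (2.5), (3.4) and (4.1), the change is $O(h)\|v\|_{1,h}\|z\|_2$. ∎

The next lemma follows by the argument of Schatz [17].

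**Lemma 5.2.** If $h_0$ is small enough, the scheme (2.4) has a unique solution, and

$$\|u_h-Iu\|_{1,h}\le ChM_0. \tag{5.2}$$

*Proof.* Suppose that $v\in X_h^0$ satisfies $|A_h(v,w)|\le\eta\|w\|_{1,h}$ for all $w\in X_h^0$. For small $h$ we have $a_h\ge a_0/2$. By (3.4) and Young's inequality,

$$\|v\|_{1,h}^2\le CA_h(v,v)+C\|v\|_0^2\le C\eta\|v\|_{1,h}+C\|v\|_0^2.$$

Let $z\in H^2\cap H^1_0$ solve $\mathcal L^*z=v$. Then (5.1) gives $\|v\|_0\le C(\eta+h\|v\|_{1,h})$. For small $h$, the two inequalities imply $\|v\|_{1,h}\le C\eta$.

The case $\eta=0$ proves uniqueness, and hence existence. Since $A_h(u_h-Iu,w)=E(w)$, the estimate (5.2) follows from (4.3). ∎

### 5.2. Superconvergence of cell values

**Theorem 5.3.** Under the assumptions of Section 2, let $f\in H^1(\Omega)$. On every admissible mesh with $h\le h_0$, in every dimension,

$$\|u_h-(u-y\cdot\nabla u)\|_0\le C(h^2+\omega)\big(\|f\|_1+\|G\|_{C^3}\big).$$

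If $d\le3$, so that point values of $u\in H^2$ are defined, then

$$\Big(\sum_K|K|\,|u_K-u(x_K)|^2\Big)^{1/2}\le C(h^2+\omega)\big(\|f\|_1+\|G\|_{C^3}\big).$$

The constants $C$ and $h_0$ do not depend on the mesh. In particular, the scheme is second order accurate on all admissible Voronoi and Delaunay meshes.

*Proof.* Let $e=u_h-Iu$. By (5.1), (5.2) and $A_h(e,Iz)=E(Iz)$,

$$(e,\mathcal L^*z)=E(Iz)+O(h^2)M_0\|z\|_2,\qquad\forall z\in H^2\cap H_0^1. \tag{5.3}$$

Choose $z$ with $\mathcal L^*z=e$, so that $\|z\|_2\le C\|e\|_0$. Then (4.5) gives

$$\|e\|_0\le C(h^2+\omega)M.$$

The two estimates follow from (4.1) and (4.2). The last assertion follows from Lemma 3.2. ∎

**Remark 5.4.** If $f\in C^2(\bar\Omega)$, the source term $\int_Kf$ may be replaced by $|K|f(x_K)$. This adds $-y\cdot\nabla f+O(h^2)\|f\|_{C^2}$ to $\rho_0$, so it only replaces $Q$ by $Q-\nabla f$. Theorem 5.3 then holds with $\|f\|_{C^2}$ in place of $\|f\|_1$.

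**Corollary 5.5.** Let $\mathbf b=0$ and $\mathbf b_\sigma=0$. Let $\lambda$ be a Dirichlet eigenvalue of $\mathcal L$ of multiplicity $m$. For small $h$, the problem

$$A_h(v,w)=\lambda_h(v,w),\qquad\forall w\in X_h^0,$$

has $m$ eigenvalues, counted with multiplicity, such that $|\lambda_h-\lambda|\le C_\lambda(h^2+\omega)$.

*Proof.* Take $G=0$, and let $\mathcal Tf=u$ and $\mathcal T_hf=u_h$. Both operators are compact and self-adjoint on $L^2$. By (5.2) and (4.1), $\|\mathcal T_h-\mathcal T\|\le Ch$. For $f,g\in H^1$, Theorems 5.3 and 3.3 give

$$\big|((\mathcal T_h-\mathcal T)f,g)\big|=\Big|(u_h-u+y\cdot\nabla u,g)-\int_\Omega g\,y\cdot\nabla u\Big|\le C(h^2+\omega)\|f\|_1\|g\|_1.$$

By Osborn's theorem [2, Theorem 7.3], exactly $m$ eigenvalues of $\mathcal T_h$ converge to $1/\lambda$. Their errors are bounded by a constant times $\|\mathcal T_h-\mathcal T\|^2$ plus the maximum of $|((\mathcal T_h-\mathcal T)f,g)|$ over unit eigenfunctions $f,g$ for $\lambda$. Since eigenfunctions belong to $H^1$, the result follows. ∎

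## 6. Neumann boundary conditions

Now let $\mathbf b\cdot n=0$ and $\partial_nu=0$ on $\partial\Omega$, and assume that the homogeneous problem has only the zero solution. Then $\mathcal L$ and $\mathcal L^*$ are isomorphisms from

$$H_N^2=\{v\in H^2(\Omega):\partial_nv=0\text{ on }\partial\Omega\}$$

onto $L^2$, by [10, Theorem 3.2.1.3] and the Fredholm alternative.

The scheme sets all boundary fluxes to zero. Equivalently, it is (2.4) with trial and test space

$$X_h^N=\{v\in X_h:v_\sigma=v_K\text{ on all boundary faces}\}.$$

**Theorem 6.1.** For $h\le h_0$ the Neumann scheme has a unique solution, and both estimates of Theorem 5.3 hold with right-hand side $C(h^2+\omega)\|f\|_1$.

*Proof.* Replace $X_h^0$ by $X_h^N$ and $H^2\cap H_0^1$ by $H_N^2$, and set $G=0$ in $M_0$ and $M$. The boundary condition was used in three places.

*The identities of Lemma 3.1.* They were applied only with $p=a\nabla u-\mathbf bu$, $p=a\nabla z$ and $p=\mathbf b$. All three fields now satisfy $p\cdot n=0$ on $\partial\Omega$. Hence the boundary terms in (3.1), (3.2) and in the proof of (4.6) vanish, and (3.3) holds for $v\in X_h^N$. In the proof of the second inequality in (3.4), a boundary face contributes $d_\sigma|\sigma|v_K^2$. This agrees with the formula given there, because $v_L=v_K$.

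*The interpolant.* For $v\in H_N^2$, set $(Iv)_\sigma=(Iv)_K=(\Pi v)(x_K)$. On boundary faces, $r_v=0$ and

$$\overline{Iv}-v+\bar y\cdot\nabla v=(\Pi v)(x_K)-v+(x-x_K)\cdot\nabla v.$$

The right-hand side vanishes for affine functions, and is estimated as in Lemma 4.1.

*Theorem 3.5.* The fields $\nabla u$ and $\varphi\,a\nabla z$ are now tangent to the facets, so the second case of Lemma 3.4 applies.

With these changes, the proofs of Theorem 4.2, Lemmas 5.1 and 5.2, and Theorem 5.3 apply as written. ∎

## 7. Sharpness of the mesh condition

Consider the Dirichlet problem for $\mathcal L=-\Delta$, with $a_\sigma=1$, $\mathbf b_\sigma=0$ and $c_K=0$. Let $\varepsilon$ be the largest value of

$$\Big(\sum_K|K|\,|u_K-u(x_K)|^2\Big)^{1/2}$$

when the exact solution $u=G$ ranges over the monomials $x_ix_j$ and $x_i^3$.

**Theorem 7.1.** On every admissible mesh with $h\le h_0$,

$$\inf_{\kappa\in\mathbb R}\|\varphi-\kappa\|_0\le C(h^2+\varepsilon),\qquad \varepsilon\le C(h^2+\omega).$$

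*Proof.* For these solutions, $Iu$ consists of the point values of $u$. The second inequality is therefore contained in the proof of Theorem 5.3.

Put $\delta=h^2+\varepsilon$. Since $P=0$ and $Q=0$, equations (5.3) and (4.4) give

$$\Big|\int_\Omega\nabla\varphi\cdot\nabla^2u\,\nabla z\Big|\le C\delta\|z\|_2,\qquad\forall z\in H_0^2(\Omega). \tag{7.1}$$

With $u=x_ix_j$, this becomes $|(\varphi,\partial_i\partial_jz)|\le C\delta\|z\|_2$.

Let $\ell=\kappa+\gamma\cdot x$ be the $L^2$ projection of $\varphi$ onto affine functions, and let $\psi=\varphi-\ell$. On a bounded convex domain, the Bogovskii operator is a bounded right inverse of the divergence from the mean zero functions in $H_0^k$ to $(H_0^{k+1})^d$, for $k=0,1$ [9, Section III.3].

Thus $\psi=\nabla\cdot V$ with $V\in(H_0^1)^d$. Since $\int V_i=-\int x_i\psi=0$, we can apply the operator again to each $V_i$. This gives

$$\psi=\sum_{i,j}\partial_i\partial_jZ_{ij},\qquad Z_{ij}\in H_0^2,\qquad \|Z\|_2\le C\|\psi\|_0.$$

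Consequently $\|\psi\|_0^2=(\varphi,\psi)\le C\delta\|\psi\|_0$, so $\|\psi\|_0\le C\delta$.

Finally, fix $z\in C_c^\infty(\Omega)$ with $\int z=1$, and take $u=x_i^3$ in (7.1). We have

$$\int_\Omega x_i\,\partial_i\varphi\,\partial_iz=-\gamma_i-\big(\psi,\partial_i(x_i\partial_iz)\big),$$

so $|\gamma_i|\le C\delta$. Hence $\|\varphi-\kappa\|_0\le C\delta$. ∎

**Example 7.2.** Divide $(0,1)^d$ into cubes of side $s$, and let $x_K$ be the center of $K$ shifted by $-\frac s4e_1$. This mesh is admissible and uniform, and $x_K$ lies inside $K$. Up to a constant, $\varphi=\frac s4x_1+O(s^2)$. Theorem 7.1 shows that $\varepsilon$ is bounded below by a positive multiple of $s$ for small $s$. Thus (1.2) does not extend to all admissible meshes, however regular their cells are.

## 8. Concluding remarks

We have shown that the two-point flux scheme is second order accurate on Voronoi and Delaunay meshes in every dimension. No symmetry, centroidal property or shape regularity is needed. The offsets $x-x_K$ form the gradient of a continuous function of size $h^2$, so their first order effects cancel between neighboring cells.

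On other orthogonal meshes, $O(h^2)$ oscillation of this function is sufficient for second order accuracy in the maximum norm sense of Lemma 3.2. It is necessary in the $L^2$ sense of Theorem 7.1.

The analysis is restricted to convex domains and smooth scalar diffusion coefficients. It does not give maximum norm error estimates, and it does not cover distance-weighted harmonic averages of the coefficient on general meshes. Extensions to the higher degree forms of discrete exterior calculus [13] are also left open.
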